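\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{cond}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ms}{\mu^{\star}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\KL}{\mathrm{KL}}

\title{Asymptotic theory for simple regret with infinitely many arms: from sharp oracle bounds to an adaptive policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

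\begin{document}
\maketitle

\begin{abstract}
In the infinitely many-armed bandit problem, a learner spends $n$ noisy observations on arms whose means are drawn from a reservoir distribution, and then recommends one arm. When the fraction of arms within $x$ of the best mean is of order $x^\beta$ with $\beta\geq2$, the optimal simple regret has been known only up to logarithmic factors, and Carpentier and Valko conjectured a lower bound of order $(\log n/n)^{1/\beta}$. For Gaussian and Bernoulli rewards we determine the optimal regret, its constant and the limit law of the recommended mean. If the reservoir has extreme value index $\gamma>-1/2$, then $n$ noisy observations are worth $\kappa n$ noiseless draws, where $\kappa\in(0,1]$ is the value of a stopping problem for a single arm. The regret for $\beta>2$ is thus of order $n^{-1/\beta}$, and the conjecture is false in this range. For an exactly quadratic tail the optimal regret has a Rayleigh limit, with mean asymptotic to $\sigma\sqrt{\pi\log n\log\log n/(2n)}$, where $\sigma^2$ is the reward variance at the best mean. One policy attains all these limits without any knowledge of the reservoir. The same policy attains the optimal order $n^{-1/2}$ for $\beta<2$.
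\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The selection problem and its difficulties}

Many selection problems offer more candidates than can be examined, and each examination is noisy. The standard model is the bandit with infinitely many arms \cite{berry}. The means of the arms are independent draws from a {\it reservoir} distribution $F$. At each of $n$ steps the learner observes one reward, either from a new arm or from one already tried, and at the end recommends an arm. If $M_n$ is the mean of that arm and $\ms$ is the upper end-point of $F$, then $\ms-M_n$ is the {\it simple regret} \cite{cv}.

Without noise the problem belongs to extreme value theory. The learner looks at $n$ arms and keeps the best, and the normalised $M_n$ converges to a Generalised Extreme Value distribution $G_\gamma$ whenever $F$ lies in its domain of attraction \cite{dhf}. With noise, observations must also be spent on discarding inferior arms, and an arm at distance $x$ from $\ms$ takes about $x^{-2}$ of them. The question is how much of the noiseless performance remains.

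There are three difficulties. A very good arm can be discarded by mistake at each of about $\log n$ scales of precision, and protecting it separately at each scale costs logarithmic factors. A lower bound has to cover policies that revisit arms and compare them with each other. Finally, the end-point, the tail exponent and the bulk of $F$ all affect the best allocation, and none of them is known.

\subsection{Aims and contributions}

Suppose that the fraction of arms within $x$ of $\ms$ is of order $x^\beta$. Carpentier and Valko \cite{cv} proved a lower bound of order $\max(n^{-1/2},n^{-1/\beta})$ for the simple regret. Their algorithm, tuned with $\beta$, matches it for $\beta<2$ and comes within logarithmic factors for $\beta\geq2$. They also showed how to use an estimate of $\beta$. After their Theorem 2 they conjectured that for $\beta\geq2$ the lower bound can be raised to $(\log n/n)^{1/\beta}$, so that for $\beta>2$ their algorithm would be optimal up to powers of $\log\log n$. Later policies need little or no information on the arms \cite{hyperband,ksj,zhao,pilliat}, and \cite{pilliat} covers unbounded reservoirs, but their guarantees hold up to logarithmic factors. Exact constants are known for other criteria, namely the cumulative regret \cite{bonald,chan} and the exponent of the probability of missing a fixed quantile of $F$ by a fixed margin \cite{gong}. To our knowledge, none was known for the simple regret in this model.

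This article makes two contributions: (i) a sharp bound on the whole distribution of $M_n$, valid for every policy, including one that knows $F$; (ii) a policy that attains this bound without knowing $F$.

In the first part we show that no policy does asymptotically better than the maximum of $N_n$ noiseless draws from $F$. The effective sample size $N_n$ is defined by a stopping problem for a single arm. For a reservoir with index $\gamma>-1/2$, which corresponds to $\beta>2$, we have $N_n\sim\kappa n$ with $\kappa>0$. At $\beta=2$, $N_n$ is of order $n/(\log n\log\log n)$ and we compute the constant.

In the second part we construct the policy. A short pilot experiment selects a stopping boundary, almost all of the budget is used to screen arms against it, and the survivors are compared by sequential halving. This gives the optimal limit laws and the optimal constants in the expected regret, so adaptation to $F$ costs nothing to first order. The conjecture of \cite{cv} turns out to be false for $\beta>2$, and true but not sharp for $\beta=2$. For $\beta<2$ we obtain the optimal order without knowledge of $\beta$, but not the optimal constant.

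\subsection{Outline}

Section \ref{sec:oracle} introduces the model and the stopping problem, and states the bound for arbitrary policies. Section \ref{sec:adaptive} describes the adaptive policy and derives its limit laws and regret. The proofs are collected in the supplement that follows Section \ref{sec:adaptive}.

\section{The oracle problem}\label{sec:oracle}

\subsection{Background}

Let $\mu_1,\mu_2,\ldots$ be independent and identically distributed (i.i.d.) with distribution function $F$ and upper end-point $\ms\leq\infty$. Given the means, the arms carry independent sequences of i.i.d.\ rewards. We write $P_\mu$ and $E_\mu$ for the law and expectation of one such sequence with mean $\mu$, and $S_t$ for the sum of its first $t$ terms. We set $P_F=\int P_\mu\,\diff F(\mu)$, with expectation $E_F$.

\begin{cond}\label{cond:reward}
Either the rewards are $\mathcal N(\mu,1)$, or they are Bernoulli$(\mu)$ and $0<\ms<1$.
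\end{cond}

Condition \ref{cond:reward} is assumed throughout, except in Corollary \ref{cor:bounded}. Let $V(\mu)$ be the variance of a reward and let $\sigma^2=V(\ms)$, so that $\sigma^2=1$ or $\sigma^2=\ms(1-\ms)$.

A {\it policy} with budget $n$ pulls at most $n$ times and then recommends an arm $\widehat I$. Each pull reveals the next reward of the chosen arm. Every decision may depend on the past and on independent randomisation. We put $M_n=\mu_{\widehat I}$. Unused arms are exchangeable, so we assume that they are taken in the order of their labels; then only arms $1,\ldots,n+1$ matter.

Let $\Fb=1-F$ and let $U(t)=\inf\{u:F(u)\geq1-1/t\}$ be the tail quantile function. Note that $\Fb(U(t))\leq1/t\leq\Prob(\mu_1\geq U(t))$. When $\ms<\infty$, we call $\Delta_i=\ms-\mu_i$ the {\it gap} of arm $i$ and define
\[
H(x)=\Prob(\Delta_1\leq x),\qquad
W_m=\E\min(m,\Delta_1^{-2})=2\int_{m^{-1/2}}^\infty H(x)x^{-3}\,\diff x .
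\]
The notation $f\asymp g$ means that $f/g$ is eventually bounded away from zero and infinity.

\begin{cond}\label{cond:tail}
One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There are $\alpha<1/2$ and $A>1$ such that $U(At)-U(t)\geq t^{-\alpha}$ for all large $t$.
\item $\ms<\infty$ and $H(x)\asymp x^2(\log(1/x))^\rho$ as $x\downarrow0$, for some $\rho>-1$.
\item $\ms<\infty$ and $H\asymp g$ at zero, where $g$ is regularly varying with index $\beta\in(0,2)$.
\end{enumerate}
\end{cond}

\begin{example}[Domains of attraction]
Let $F\in\mathcal D(G_\gamma)$, where $G_\gamma(x)=\exp\{-(1+\gamma x)_+^{-1/\gamma}\}$. There is a scale function $a$, regularly varying with index $\gamma$, such that
\[
\frac{U(tx)-U(t)}{a(t)}\to\frac{x^\gamma-1}{\gamma},\qquad t\Fb(U(t)+a(t)x)\to-\log G_\gamma(x),
\]
as $t\to\infty$, with the usual reading at $\gamma=0$ \cite[Ch.~1 and Appendix B]{dhf}. Hence Condition \ref{cond:tail}(a) holds whenever $\gamma>-1/2$. This covers normal, gamma, lognormal and Pareto reservoirs.
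\end{example}

\begin{example}[Polynomial tails]
Let $H\asymp g$, with $g$ regularly varying of index $\beta>2$. Then $\ms-U(t)$ is comparable to a regularly varying function of index $-1/\beta$. For large $A$ we get $\ms-U(At)\leq(\ms-U(t))/2$ eventually, and Condition \ref{cond:tail}(a) follows. The assumption $H(x)\asymp x^\beta$ of \cite{cv} therefore falls under (a), (b) or (c) according as $\beta>2$, $\beta=2$ or $\beta<2$.
\end{example}

\subsection{Screening asymptotics}

A {\it boundary} of horizon $m$ is a vector $b\in[-\infty,\infty]^{m-1}$. To screen an arm against $b$ is to pull it $\tau_b$ times, where $\tau_b$ is the first $t\in\{1,\ldots,m-1\}$ with $S_t<b_t$, and $\tau_b=m$ if there is none. The arm {\it passes} if $\tau_b=m$. Define
\begin{equation}\label{eq:kappa}
s_b(\mu)=P_\mu(\tau_b=m),\qquad d_b=E_F\tau_b,\qquad \kappa_m=\sup_b\frac{s_b(\ms)}{d_b},
\end{equation}
with $\kappa_m=1$ if $\ms=\infty$. A budget of $n$ pulls screens about $n/d_b$ arms, and a nearly optimal arm among them passes with probability about $s_b(\ms)$. Truncating a boundary increases $s_b$ and decreases $d_b$, so $\kappa_m$ is nonincreasing. We set
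\[
\kappa=\lim_{m\to\infty}\kappa_m,\qquad N_n=n\kappa_n,
\]
and call $N_n$ the {\it effective sample size}.

\begin{proposition}\label{prop:kappa}
The following properties hold.
\begin{itemize}
\item Under Condition \ref{cond:tail}(a), $\kappa>0$ and $N_n\sim\kappa n$. Moreover, $\kappa=1$ if and only if $\ms=\infty$.
\item Under Condition \ref{cond:tail}(b), $W_n\asymp(\log n)^{1+\rho}$ and
\begin{equation}\label{eq:Ncrit}
N_n\sim\frac{n}{2\sigma^2W_n\log\log n}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{rem}
Testing candidates one after another is the solution of the quickest search problem with two known types \cite{lai}, and boundary crossing is used in \cite{lifanhong} to analyse greedy selection. The factor $2\sigma^2\log\log n$ goes back to Farrell's theorem on tests of power one \cite{farrell}. His lower bound holds along a sequence of gaps for a fixed test. We need it at almost all scales at once, uniformly over tests whose passing probability may tend to zero (Lemma \ref{lem:farrell}). For finitely many arms and fixed confidence, the same cost of spreading errors over scales is measured, up to constants, by the gap entropy \cite{clq,aronow,yao}.
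\end{rem}

\subsection{Asymptotic theory of arbitrary policies}

The next result shows that comparing and revisiting arms cannot improve on the effective sample size given by screening.

\begin{theorem}\label{thm:lower}
Consider any sequence of policies with budgets $n$, possibly depending on $F$.
\begin{itemize}
\item (Distributional bound) Under Condition \ref{cond:tail}(a) or \ref{cond:tail}(b), uniformly in $u\in\Real$,
\begin{equation}\label{eq:lower}
\Prob(M_n\leq u)\geq\exp\{-N_n\Fb(u)\}-o(1).
\end{equation}
\item (Parametric bound) Under Condition \ref{cond:tail}(c), there is $c>0$, not depending on the policies, such that $\Prob(\ms-M_n>cn^{-1/2})\geq1/2$ for all large $n$.
\end{itemize}
\end{theorem}

\begin{rem}
Up to $o(1)$, the right-hand side of \eqref{eq:lower} is the distribution function of the maximum of $\lfloor N_n\rfloor$ draws from $F$. The parametric bound is a version, for each fixed reservoir, of the minimax bound in \cite[Theorem 1]{cv}. We include it for completeness.
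\end{rem}

\section{The adaptive problem}\label{sec:adaptive}

\subsection{A three-stage policy}\label{sec:policy}

We use sequential halving \cite{karnin} with unequal budgets for the rounds, a modification also considered in \cite{zhao}. {\it Halving with budget $h$} takes $2^J$ arms, where $J\geq1$ and $2J^22^J\leq h$. The rounds are numbered downwards, $j=J,\ldots,1$. In round $j$ each of the $2^j$ remaining arms is pulled
\[
t_j=\lfloor h/(2j^22^j)\rfloor
\]
times. The $2^{j-1}$ arms with the largest averages in that round are kept, with ties broken by independent uniform marks. The last arm left is the winner. Fewer than $h$ pulls are used.

The tuning sequences are
\[
\ell=\log\log n,\qquad \Lambda=e^{\ell^2},\qquad h_n=\lfloor n/\ell\rfloor,\qquad k_n=\lceil n^{1/10}\rceil,\qquad m_n=\lfloor n/\Lambda^3\rfloor .
\]
The quantity $\Lambda$ grows faster than every power of $\log n$ and more slowly than every positive power of $n$. For large $n$ the policy is as follows.

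\begin{enumerate}
\item {\it Pilot.} Run halving with budget $h_n$ on $2^{\lfloor\log_2(n/\Lambda)\rfloor}$ new arms, and pull the winner $h_n$ more times. Let $\widehat\mu$ be the average of these last rewards minus $\sqrt{\Lambda/n}$, replaced by its positive part in the Bernoulli case. Next, pull each of $\lceil\sqrt n\rceil$ new arms $k_n$ times. For a boundary $b$ of horizon $k_n$, let $\widehat d_b$ be the average of $\tau_b$ over these arms. Set
\[
\widehat\kappa=\sup_b s_b(\widehat\mu)/\widehat d_b .
\]
If $\widehat\kappa<1/\Lambda$, run halving with budget $\lfloor n/2\rfloor$ on the largest admissible number of new arms, recommend the winner and stop.

\item {\it Screening.} If $\widehat\kappa\geq1/\ell$, choose a boundary $b$ of horizon $k_n$ with $s_b(\widehat\mu)/\widehat d_b\geq(1-1/n)\widehat\kappa$. Rational or infinite coordinates suffice, so the choice can be made measurable. If $1/\Lambda\leq\widehat\kappa<1/\ell$, take instead the boundary of horizon $m_n$ given by
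\begin{equation}\label{eq:root}
b_t=t\nu-z\sqrt t,\qquad z=(1+\ell^{-1/3})\sqrt{2V(\nu)\ell},
\end{equation}
with $\nu=\widehat\mu$. Screen new arms against $b$, one after another, until $n-4h_n$ pulls have been spent on this stage. Discard an arm whose screening is unfinished.

\item {\it Final comparison.} Take the pilot winner and the arms that passed. Add at least one new arm, and as few as possible, to make their number a power of two. Run halving with budget $h_n$ on them and recommend the winner.
\end{enumerate}

For all $n$ above an absolute constant these steps are well defined and use at most $n$ pulls; for smaller $n$ the policy recommends the first arm. It depends only on $n$ and on the reward family. We denote the mean of its recommended arm by $\widehat M_n$.

\subsection{Asymptotic theory of the recommended arm}

Let $B_n$ be the largest mean among the arms that enter the last halving run by the policy, and let $D_n=B_n-\widehat M_n\geq0$.

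\begin{theorem}\label{thm:upper}
Let $\varepsilon_n=\sqrt{\log n\log\log n/n}$. The policy of Section \ref{sec:policy} has the following properties.
\begin{itemize}
\item (Screening) Under Condition \ref{cond:tail}(a) or \ref{cond:tail}(b), there is a sequence $\eta_n\to0$ such that, for all large $n$ and all $u\in\Real$,
\begin{equation}\label{eq:upper}
\Prob(B_n\leq u)\leq F(u)\left[\exp\{-(1-\eta_n)N_n\Fb(u)\}+n^{-2}\right].
\end{equation}
\item (Final comparison) Under Condition \ref{cond:tail}(a), $\E D_n=O(n^{\eta-1/2})$ for every $\eta>0$. Under Condition \ref{cond:tail}(b), $\E D_n=o(\varepsilon_n)$.
\item (Parametric rate) Under Condition \ref{cond:tail}(c), if $\E\Delta_1<\infty$, then $\E(\ms-\widehat M_n)=O(n^{-1/2})$.
\end{itemize}
\end{theorem}

Theorems \ref{thm:lower} and \ref{thm:upper} together identify the best attainable limit law.

\begin{corollary}\label{cor:law}
\leavevmode
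\begin{itemize}
\item (Extreme value limit) If $F\in\mathcal D(G_\gamma)$ with $\gamma>-1/2$, then for all $x\in\Real$,
\[
\Prob\left(\frac{\widehat M_n-U(n)}{a(n)}\leq x\right)\to G_\gamma(x)^\kappa .
\]
\item (Rayleigh limit) If $H(x)\sim Cx^2(\log(1/x))^\rho$ with $C>0$ and $\rho>-1$, then for all $x>0$,
\[
\Prob\left(\frac{\ms-\widehat M_n}{\sigma\varepsilon_n}\geq x\right)\to\exp\{-(1+\rho)x^2/2\}.
\]
\end{itemize}
In both cases, for any other sequence of policies, the lower limit of the probability is at least the displayed limit.
\end{corollary}

\begin{rem}
The exponent $\kappa$ acts on the limit as the extremal index does for maxima of dependent sequences. If the reservoir is unbounded above then $\kappa=1$, and the noise has no effect on the limit. The Rayleigh limit involves neither $C$ nor the bulk of $F$: a larger $C$ makes good arms more frequent and makes screening more expensive in the same proportion.
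\end{rem}

\subsection{Asymptotic theory of simple regret}

Let $\widehat R_n=\E(\ms-\widehat M_n)$. Let $R_n^\star$ be the infimum of $\E(\ms-M_n)$ over all policies with budget $n$, including those that depend on $F$.

\begin{corollary}\label{cor:regret}
Assume that $\ms<\infty$, $\E\Delta_1<\infty$ and $H\asymp g$ at zero, with $g$ regularly varying of index $\beta>0$. If $\beta<2$, then $\widehat R_n\asymp R_n^\star\asymp n^{-1/2}$. If $\beta>2$, or if Condition \ref{cond:tail}(b) holds, then
\[
\widehat R_n\sim R_n^\star\sim\int_0^1e^{-N_nH(x)}\,\diff x .
\]
In particular, if $H(x)\sim Cx^\beta$, then
\[
\widehat R_n\sim R_n^\star\sim
\begin{cases}
\Gamma(1+1/\beta)\,(C\kappa n)^{-1/\beta},&\text{if }\beta>2,\\[4pt]
\sigma\sqrt{\dfrac{\pi\log n\log\log n}{2n}},&\text{if }\beta=2.
\end{cases}
\]
\end{corollary}

The rates extend to the setting of \cite{cv}, where each arm has its own bounded reward law. Fix positive constants $\beta,c_-,c_+,x_0$. Let $\mathcal S_\beta$ be the class of reservoirs of reward laws on $[0,1]$ whose means satisfy $c_-x^\beta\leq H(x)\leq c_+x^\beta$ for $0<x\leq x_0$.

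\begin{corollary}\label{cor:bounded}
There is one policy, not depending on $\beta,c_-,c_+,x_0$, whose expected simple regret is $O(r_n)$ uniformly over $\mathcal S_\beta$, where
\[
r_n=n^{-1/2}\ \ (\beta<2),\qquad r_n=\sqrt{\log n\log\log n/n}\ \ (\beta=2),\qquad r_n=n^{-1/\beta}\ \ (\beta>2).
\]
For every Bernoulli reservoir in $\mathcal S_\beta$ with $\ms<1$ there is $c>0$ such that, for large $n$, every policy has simple regret at least $cr_n$ with probability at least $1/2$.
\end{corollary}

Thus the lower bound $(\log n/n)^{1/\beta}$ conjectured in \cite{cv} fails for every $\beta>2$. At $\beta=2$ it holds, and the true rate is larger by a factor $\sqrt{\log\log n}$.

\begin{rem}
Three cases are left open: the optimal constant for $\beta<2$; tails of index $\beta=2$ whose slowly varying factor is outside Condition \ref{cond:tail}(b); and sharp results for Bernoulli rewards with $\ms=1$, where the variance vanishes and faster rates are possible \cite{cv}. The tuning sequences were chosen for the proofs, and we make no claim about moderate budgets.
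\end{rem}

\appendix
\section{Supplement: proofs}

\subsection{Conventions and standard facts}

The letters $c,C$ denote positive constants that may change from line to line, and $n$ is large. A probability is {\it negligible} if it is $O(n^{-r})$ for every $r$. An event holds {\it with overwhelming probability} (w.o.p.) if its complement has negligible probability. Under Condition \ref{cond:tail}(a) we may increase $\alpha$, so we assume $\alpha\geq1/4$. Stopping times refer to the rewards of a single arm.

Both reward families have the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item Centred rewards are sub-Gaussian with variance factor one. Thus $P_\mu(\pm(S_t-t\mu)\geq x)\leq e^{-x^2/(2t)}$ for $x\geq0$.
\item The law of a reward is stochastically increasing in $\mu$ and continuous in total variation. Thus $s_b$ is nondecreasing and continuous.
\item For $\mu,\nu$ near $\ms<\infty$, the log-likelihood ratio of $P_\mu$ to $P_\nu$ on $t$ rewards is
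\[
(\theta_\mu-\theta_\nu)(S_t-t\mu)+t\,\KL(\mu,\nu).
\]
The natural parameters satisfy $|\theta_\mu-\theta_\nu|\leq C|\mu-\nu|$, and $\KL(\mu,\nu)\sim(\mu-\nu)^2/(2\sigma^2)$ as $\mu,\nu\to\ms$.
\item For such $\mu,\nu$ and any event $\mathcal A$ determined by $t$ rewards, the Cauchy--Schwarz inequality gives $P_\nu(\mathcal A)^2\leq e^{Ct(\mu-\nu)^2}P_\mu(\mathcal A)$.
\end{enumerate}
We also use Chernoff's bounds for a sum $Z$ of independent $[0,1]$-valued variables. If $\E Z\leq\lambda$ and $0<x\leq1$, then $\Prob(Z\geq(1+x)\lambda)\leq e^{-x^2\lambda/3}$. If $\E Z\geq\lambda$, then $\Prob(Z\leq\lambda/2)\leq e^{-\lambda/8}$. For Potter's bounds on regularly varying functions see \cite[Proposition B.1.9]{dhf}.

\subsection{The stopping problem and proof of Proposition \ref{prop:kappa}}

\begin{lemma}\label{lem:stop}
Let $\ms<\infty$. For every $m$ and every stopping time $\tau\geq1$,
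\[
P_{\ms}(\tau\geq m)\leq\kappa_mE_F(\tau\wedge m),\qquad P_{\ms}(\tau\geq m)^2\,W_m\leq CE_F\tau .
\]
In particular, $\kappa_m\leq CW_m^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $\tau\leq m$. The likelihood ratio of $P_F$ to $P_{\ms}$ on $t$ rewards is a nonincreasing function $\phi_t$ of $S_t$, and
\[
P_{\ms}(\tau=m)-\kappa_mE_F\tau=E_{\ms}\Big[\ind(\tau=m)-\kappa_m\sum_{t=0}^{m-1}\phi_t(S_t)\ind(\tau>t)\Big].
\]
Maximise the right-hand side by backward induction. The values of continuing are
\[
f_{m-1}(s)=1-\kappa_m\phi_{m-1}(s),\qquad f_t(s)=-\kappa_m\phi_t(s)+E_{\ms}\big[f_{t+1}(s+S_1)_+\big].
\]
By induction they are nondecreasing in $s$. The rule that stops at the first $t\geq1$ with $f_t(S_t)<0$ is optimal, and it agrees almost surely with some $\tau_b$. Its value is at most zero by \eqref{eq:kappa}. This proves the first inequality.

Let $\Delta=\ms-\mu$ be smaller than a suitable constant, and put $t=\min(m,\lfloor\Delta^{-2}\rfloor)$. By (R4),
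\[
P_{\ms}(\tau\geq m)^2\leq P_{\ms}(\tau\geq t)^2\leq CP_\mu(\tau\geq t)\leq CE_\mu\tau/t .
\]
Hence $P_{\ms}(\tau\geq m)^2\min(m,\Delta^{-2})\leq CE_\mu\tau$. For the remaining $\Delta$ this holds because $\tau\geq1$. Integration gives the second inequality. Finally, $(s_b(\ms)/d_b)^2\leq s_b(\ms)^2/d_b\leq C/W_m$.
\end{proof}

\begin{lemma}\label{lem:extend}
Under Condition \ref{cond:tail}(a), $\kappa>0$. Moreover, with the supremum over boundaries of horizon $k_n$,
\begin{equation}\label{eq:extend}
\liminf_{n\to\infty}\ \sup_b\frac{s_b(U(\sqrt n))}{d_b}\geq\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in(1/2,1-\alpha)$. Let $(\nu,m')$ be either $(U(\sqrt n),k_n)$ or, if $\ms<\infty$, the pair $(\ms,m')$ with $m'$ arbitrary. Take a large fixed $m\leq m'$. Extend a boundary $b$ of horizon $m$ to a boundary $b'$ of horizon $m'$ by setting $b'_t=t\nu-t^\theta$ for $m\leq t<m'$.

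For such $t$ put $x=2t^{\theta-1}$ and $r=x^{-1/\alpha}\leq t^2$. In both cases $\nu\geq U(Ar)$, since $Ak_n^2\leq\sqrt n$. Thus $\nu\geq U(r)+x$ and $\Fb(\nu-x)\leq x^{1/\alpha}$. By (R1),
\[
P_\nu(S_t<b'_t)\leq e^{-t^{2\theta-1}/2},\qquad P_F(S_t\geq b'_t)\leq(2t^{\theta-1})^{1/\alpha}+e^{-t^{2\theta-1}/2}.
\]
The last bound is summable in $t$, because $(1-\theta)/\alpha>1$. Let $\omega_m\to0$ be its sum over $t\geq m$. Then $s_{b'}(\nu)\geq s_b(\nu)-\omega_m$ and $d_{b'}\leq d_b+\omega_m$, so that
\begin{equation}\label{eq:ratio}
s_{b'}(\nu)/d_{b'}\geq s_b(\nu)/d_b-2\omega_m .
\end{equation}
If $b\equiv-\infty$ and $m=m_0$ is so large that $\omega_{m_0}\leq1/2$, the same two inequalities give
\begin{equation}\label{eq:crude}
s_{b'}(\nu)/d_{b'}\geq1/(2m_0+2).
\end{equation}
With $\nu=\ms$ this proves $\kappa>0$ when $\ms<\infty$; otherwise $\kappa=1$.

To prove \eqref{eq:extend}, let $\nu=U(\sqrt n)\to\ms$. If $\ms<\infty$, choose $b$ with $s_b(\ms)/d_b\geq\kappa-\omega_m$ and note that $s_b(\nu)\to s_b(\ms)$. If $\ms=\infty$, set $b_t=-\infty$ for $t\geq2$ and take $b_1$ finite and so large that $d_b\leq1+\omega_m$; then $s_b(\nu)\to1$. In both cases let $n\to\infty$ and then $m\to\infty$ in \eqref{eq:ratio}.
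\end{proof}

The next two lemmas assume Condition \ref{cond:tail}(b). The integral formula for $W_n$ then gives $W_n\asymp(\log n)^{1+\rho}$. We write $\mathcal I_n=[\ms-\Lambda/\sqrt n,\ms]$.

\begin{lemma}\label{lem:root}
Uniformly in $\nu\in\mathcal I_n$, the boundary \eqref{eq:root} satisfies $s_b(\nu)\to1$ and $d_b\leq(1+o(1))2\sigma^2\ell W_n$.
\end{lemma}

\begin{proof}
The first claim is a bound of Darling--Erd\H os type \cite{darling}. Put $\delta=\ell^{-1/3}$. By (R1), the $P_\nu$-probability of crossing the boundary by time $\ell^3$ is at most $\ell^3e^{-z^2/2}\to0$. For $T\geq\ell^3$, Bernstein's maximal inequality bounds the probability of crossing during $[T,(1+\delta)T]$ by
\[
\exp\left\{-\frac{z^2T}{2(1+\delta)TV(\nu)+2z\sqrt T/3}\right\}\leq Ce^{-(1+\delta)\ell},
\]
since $z/\sqrt T\leq C/\ell$. The remaining times are covered by $O(\delta^{-1}e^\ell)$ such intervals, and $\delta^{-1}e^{-\delta\ell}\to0$.

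For $t\leq m_n$ we have $t(\ms-\nu)\leq\sqrt t$. An arm with gap $\Delta>0$ therefore satisfies $P_\mu(\tau_b>t)\leq\exp\{-(\Delta\sqrt t-z-1)_+^2/2\}$. Comparison with an integral gives $E_\mu\tau_b\leq1+(z^2+Cz)\Delta^{-2}$. Since also $\tau_b\leq n$, we get $d_b\leq1+(z^2+Cz)W_n$. Finally, $z^2\sim2\sigma^2\ell$.
\end{proof}

\begin{lemma}\label{lem:farrell}
Uniformly in $\nu\in\mathcal I_n$ and in stopping times $\tau\geq1$,
\[
P_\nu(\tau\geq m_n)\leq\frac{1+o(1)}{2\sigma^2\ell W_n}\int_{\{\mu<\ms-m_n^{-1/2}\}}E_\mu\tau\,\diff F(\mu).
\]
\end{lemma}

\begin{proof}
Put $s(t)=P_\nu(\tau>t)$ and $s=s(m_n-1)$. The integral is at least $1-o(1)$ and $\ell W_n=o(\Lambda)$, so we may assume $s\geq1/\Lambda$. Fix $\eta\in(0,1/4)$. Call the set of gaps $(e^{-j-1},e^{-j}]$ {\it level} $j$, and consider the integers $j$ with $\eta\log n\leq j\leq(1/2-\eta)\log n$.

{\it Step 1: at most levels the test rarely stops under $P_\nu$.} Let $a_j=\lfloor e^{2j}/\Lambda^3\rfloor$ and $a_j'=\lfloor e^{2j}\Lambda\rfloor<m_n$. Each integer belongs to $O(\ell^2)$ of the intervals $(a_j,a'_j]$. Hence
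\[
\sum_j\log\frac{s(a_j)}{s(a_j')}\leq C\ell^2\log(1/s)\leq C\ell^4 .
\]
Call $j$ {\it regular} if its term is at most $\ell^5/\log n$. At most $C\log n/\ell$ of the levels considered are not regular.

{\it Step 2: at a regular level the test runs long.} Let $\Delta=\ms-\mu$ belong to a regular level $j$. Then $\Delta>m_n^{-1/2}$ and $0<\nu-\mu\leq\Delta$. Put
\[
t=\lfloor(1-2\eta)2\sigma^2\ell/\Delta^2\rfloor\in(a_j,a_j'].
\]
Let $\widetilde P$ be the law under which the first $a_j$ rewards have mean $\nu$ and the later ones have mean $\mu$. By Pinsker's inequality, its total variation distance from $P_\mu$ is at most $C\Delta\sqrt{a_j}\leq C\Lambda^{-3/2}=o(s)$.

Let $Z$ be the log-likelihood ratio of $\widetilde P$ to $P_\nu$ on $t$ rewards. It involves only the rewards after time $a_j$, so it is independent of $\{\tau>a_j\}$. By (R3), under $\widetilde P$ it has mean at most $(1-2\eta+o(1))\ell$ and variance $O(\ell)$. Using regularity and Chebyshev's inequality,
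\begin{align*}
\widetilde P(a_j<\tau\leq t)&\leq e^{(1-\eta)\ell}P_\nu(a_j<\tau\leq t)+s(a_j)\widetilde P(Z>(1-\eta)\ell)\\
&\leq s(a_j)\big\{\ell^5(\log n)^{-\eta}+O(1/\ell)\big\}.
\end{align*}
Since $\widetilde P(\tau>a_j)=s(a_j)\geq s$, it follows that $P_\mu(\tau>t)\geq(1-o(1))s$. Therefore
\begin{equation}\label{eq:long}
E_\mu\tau\geq(1-2\eta-o(1))\,2\sigma^2\ell\,s\,\Delta^{-2}.
\end{equation}

{\it Step 3: summation.} Level $j\geq1$ contributes at most $e^{2j+2}H(e^{-j})\leq Cj^\rho$ to $W_n$. Gaps above $e^{-1}$ contribute $O(1)$, and gaps at most $n^{-1/2}$ contribute $O((\log n)^\rho)$. The regular levels thus carry at least a fraction $1-C(\eta+\eta^{1+\rho})-o(1)$ of $W_n$, with $C$ independent of $\eta$. Integrate \eqref{eq:long} over them, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
Lemma \ref{lem:extend} gives $\kappa>0$. If $\ms<\infty$, then
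\[
\kappa\leq\kappa_2=\sup_y\frac{P_{\ms}(S_1\geq y)}{1+P_F(S_1\geq y)}<1,
\]
because the law of $S_1$ under $P_{\ms}$ is absolutely continuous with respect to its law under $P_F$.

Under Condition \ref{cond:tail}(b), Lemmas \ref{lem:root} and \ref{lem:farrell} with $\nu=\ms$ give $1/\kappa_{m_n}\sim2\sigma^2\ell W_n$. Moreover, $\log\log m_n\sim\ell$ and $W_n-W_{m_n}=O(\ell^2(\log n)^\rho)=o(W_n)$. The sequence $m_n$ takes every large integer value, so \eqref{eq:Ncrit} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We first reduce an arbitrary policy to a problem about one arm. Fix $u$ with $p=\Fb(u)\in(0,1/2]$. Let $P^+$ and $P^-$ be the laws of the rewards of an arm given that its mean is above $u$, and at most $u$, respectively. Let $L_t$ be the likelihood ratio of $P^+$ to $P^-$ on $t$ rewards, with $L_0=1$. It always exists for Gaussian rewards, and it exists for Bernoulli rewards once $p<\Fb(0)$, which we assume.

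\begin{lemma}\label{lem:onearm}
For $m\geq1$ and $K\geq1$, let $\lambda=\sup_\tau P^+(\tau\geq m)/E^-\tau$, over bounded stopping times $\tau\geq1$, and let $\zeta=P^+(\max_{t<m}L_t>K)$. Every policy with budget $n$ satisfies
\[
\Prob(M_n\leq u)\geq\frac{1-p}{1+pK}\exp\{-np(\lambda+\zeta+2pK)\}.
\]
\end{lemma}

\begin{proof}
Let $T_i$ be the number of pulls of arm $i\leq n+1$, and let $L_{i,T_i}$ be the likelihood ratio of its observed rewards. Let $\E_0$ denote expectation when all arms have law $P^-$. Summing over the possible sets of arms with mean above $u$ gives
\[
\Prob(M_n\leq u)=(1-p)\,\E_0\prod_{i\neq\widehat I}(1-p+pL_{i,T_i}).
\]
Put $\xi_i=p\{(L_{i,T_i}\wedge K)-1\}\in[-1/2,pK]$. By Jensen's inequality and $\log(1+x)\geq x-x^2$ for $x\geq-1/2$,
\[
\Prob(M_n\leq u)\geq\frac{1-p}{1+pK}\,\E_0\prod_i(1+\xi_i)\geq\frac{1-p}{1+pK}\exp\Big\{\sum_i\E_0(\xi_i-\xi_i^2)\Big\}.
\]
Condition on the randomisation and on the entire reward sequences of the arms other than $i$. Then $T_i$ is a bounded stopping time $\tau$ for arm $i$. Either $\tau\equiv0$, in which case $\xi_i=0$, or $\tau\geq1$. In the second case $E^-L_\tau=1$, and so
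\begin{align*}
E^-\xi_i&=-pE^-(L_\tau-K)_+\geq-pP^+(L_\tau>K)\geq-p(\lambda E^-\tau+\zeta),\\
E^-\xi_i^2&\leq p^2(K+1)\leq2p^2K .
\end{align*}
Since $E^-\tau\geq1$, we obtain $\E_0(\xi_i-\xi_i^2)\geq-p(\lambda+\zeta+2pK)\E_0T_i$. Now use $\sum_iT_i\leq n$.
\end{proof}

\begin{proof}[Proof of the distributional bound]
If $\ms=\infty$, use $\Prob(M_n\leq u)\geq F(u)^{n+1}$. Let $\ms<\infty$. The bound is trivial when $\Fb(u)=0$, and along sequences with $N_n\Fb(u)\to\infty$. By passing to subsequences, it suffices to treat $u=u_n$ with $0<p=O(1/N_n)$.

Under Condition \ref{cond:tail}(a), fix $m$ and take $K=\sqrt n$, so that $np=O(1)$ and $pK\to0$. On $m$ rewards, $P^+\to P_{\ms}$ and $P^-\to P_F$ in total variation. Lemma \ref{lem:stop} thus gives $\lambda\leq\kappa_m+o(1)$. The event $\mathcal A=\{\max_{t<m}L_t>K\}$ has $P^-(\mathcal A)\leq1/K$ by Doob's inequality, so $P_F(\mathcal A)\to0$. Absolute continuity on $m$ rewards gives $P_{\ms}(\mathcal A)\to0$, and hence $\zeta\to0$. Lemma \ref{lem:onearm} yields $\Prob(M_n\leq u)\geq e^{-np\kappa_m}-o(1)$. Let $m\to\infty$.

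Under Condition \ref{cond:tail}(b), take $m=m_n$ and $K=n/\Lambda$. Now $np=O(\ell W_n)$ is at most a power of $\log n$. Hence $u\in\mathcal I_n$, $pK\to0$ and $np^2K\to0$. As $u>\ms-m_n^{-1/2}$, Lemma \ref{lem:farrell} gives $n\lambda\leq(1+o(1))N_n$.

It remains to bound $\zeta$. Let $P^0$ be the law of the rewards given that the mean lies in $[\ms-m_n^{-1/2},u]$. This interval has mass $w=H(m_n^{-1/2})-p\geq\Lambda^2/n$, and $P^-\geq wP^0$. Thus $P^0(\mathcal A)\leq1/(Kw)\leq1/\Lambda$. All the means involved in $P^0$ and $P^+$ are within $m_n^{-1/2}$ of each other. Averaging (R4) over them gives $\zeta^2\leq C/\Lambda$. Hence $np\zeta\to0$, and Lemma \ref{lem:onearm} gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of the parametric bound]
Let $\delta=n^{-1/2}$ and let $\Sigma_i$ be the sum of the observed rewards of arm $i$. Wald's second identity gives $\sum_i\E(\Sigma_i-T_i\mu_i)^2\leq n$. So with probability at least $3/4$, $|\Sigma_i-T_i\mu_i|\leq2\sqrt n$ for all $i$. If $\mu$ and $\nu$ have gaps at most $\delta$, then (R3) gives
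\[
\Prob(\widehat I=i\mid\mu_i=\nu)\geq c\,\Prob\big(\widehat I=i,\ |\Sigma_i-T_i\mu|\leq2\sqrt n\ \big|\ \mu_i=\mu\big).
\]
Let $x\in(0,1)$. Integrate $\nu$ over gaps at most $\delta$ and $\mu$ over gaps at most $x\delta$, and sum over $i$. This yields
\[
H(x\delta)\geq cH(\delta)\{\Prob(\ms-M_n\leq x\delta)-1/4\}.
\]
By Potter's bounds $H(x\delta)/H(\delta)\leq Cx^{\beta/2}$. Choose $x$ small.
\end{proof}

\subsection{Sequential halving}

For halving with budget $h$ put $v_j=2j\sqrt{2^j/h}$. Then $t_j\geq v_j^{-2}$ for $j\leq J$, $\sum_{i\leq j}v_i\leq4v_j$ and $v_J\leq\sqrt2$. Let $\mu^{(j)}$ be the largest mean entering round $j$, let $\mu^{(0)}$ be the mean of the winner, and let $D=\mu^{(J)}-\mu^{(0)}$. The first lemma uses the counting argument of \cite{evendar,karnin}. It holds conditionally on all the means and on everything observed before the halving starts.

\begin{lemma}\label{lem:halving}
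For $1\leq j\leq J$ we have $\|\mu^{(j)}-\mu^{(0)}\|_2\leq12v_j$; in particular $\|D\|_2\leq17$. Let $j_0\geq1$ and $y>0$, and suppose that
\begin{equation}\label{eq:few}
\text{for all } j_0<j\leq J,\text{ at most } 2^{j-2}\text{ input arms have mean above }\mu^{(J)}-yv_j .
\end{equation}
Then $\Prob(D>4yv_{j_0})\leq4Je^{-y^2/4}$ and $\E D\leq12v_{j_0}+24\sqrt J\,v_Je^{-y^2/8}$.
\end{lemma}

\begin{proof}
Fix a best arm entering round $j$. By (R1), an arm whose mean is smaller by at least $x$ scores at least as well with probability at most $e^{-x^2/(4v_j^2)}$. If $\mu^{(j)}-\mu^{(j-1)}>x$, then $2^{j-1}$ such arms have done so. Markov's inequality gives
\begin{equation}\label{eq:round}
\Prob(\mu^{(j)}-\mu^{(j-1)}>x)\leq2e^{-x^2/(4v_j^2)} .
\end{equation}
Thus $\|\mu^{(j)}-\mu^{(j-1)}\|_2\leq\sqrt8\,v_j$, and summation proves the first claim.

Assume \eqref{eq:few} and let $j>j_0$. If $\mu^{(J)}=\mu^{(j)}>\mu^{(j-1)}$, then at least $2^{j-2}$ arms with mean at most $\mu^{(J)}-yv_j$ have scored at least as well as a best arm. By Markov's inequality this has probability at most $4e^{-y^2/4}$. For the rounds $j\leq j_0$, use \eqref{eq:round} with $x=yv_j$. A union bound gives the tail estimate. For the expectation, apply the first claim to the rounds $j\leq j_0$ and the Cauchy--Schwarz inequality to the loss in the other rounds.
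\end{proof}

\begin{lemma}\label{lem:sparse}
Assume Condition \ref{cond:tail}(a) and fix $\eta\in(0,1/4)$. Run halving with budget $h_n$ on at most $n/\Lambda$ of the first $n$ arms, chosen using past observations. If $\mu^{(J)}\geq U(n^{1-\eta})$ w.o.p., then $D\leq n^{2\eta-1/2}$ w.o.p.\ and $\E D=O(n^{2\eta-1/2})$.
\end{lemma}

\begin{proof}
Take $y=\log n$ and $j_0=\lceil2\eta\log_2n\rceil$. For $j>j_0$ with $2^j\leq n/\Lambda$, put $t=8n/2^j\in[8\Lambda,8n^{1-2\eta}]$. The number of the first $n$ arms with mean above $U(t)$ has expectation at most $2^{j-3}$. By Chernoff's bound it is at most $2^{j-2}$ w.o.p., for all such $j$ at once. Also $yv_j\leq C(\log n)^3t^{-1/2}\leq t^{-\alpha}$, because $t\geq\Lambda$. Hence w.o.p.
\[
\mu^{(J)}-yv_j\geq U(At)-t^{-\alpha}\geq U(t),
\]
and \eqref{eq:few} holds. Apply Lemma \ref{lem:halving}, using the bound $17$ on the exceptional event.
\end{proof}

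Under Condition \ref{cond:tail}(c) there are many nearly optimal arms, and \eqref{eq:few} is not available. We follow instead the distribution of the whole surviving population.

\begin{lemma}\label{lem:dense}
Assume Condition \ref{cond:tail}(c) and $\E\Delta_1<\infty$. Halving with budget $h$ on the largest admissible number of new arms satisfies $\E(\ms-\mu^{(0)})\leq Ch^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $\beta'\in(\beta,2)$. Potter's bounds and monotonicity give $H(x)/H(x')\geq c(x/x')^{\beta'}$ for all $0<x\leq x'$. Choose $\eta\in(0,1/8]$ such that $r:=(1-\eta)/(1/2+\eta)>2^{\beta'/2}$. Define $y>0$ by $e^{-y^2/2}=\eta$ and put $x_j=yv_j$. Maximality of $J$ implies $v_J\geq1/2$.

{\it Step 1: the survivors are conditionally i.i.d.} The score of an arm in round $j$ is the pair formed by its average and its mark, in lexicographic order. Its law has no atoms. Let $\vartheta_j$ be the $(2^{j-1}+1)$th largest score and let $\mathcal G_j=\sigma(\vartheta_J,\ldots,\vartheta_{j+1})$. We use a classical property of order statistics and their concomitants \cite{david}: in an i.i.d.\ sample, given an order statistic of the scores, the items above it are i.i.d.\ from the law conditioned on exceeding it.

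By downward induction, given $\mathcal G_j$ the means entering round $j$, listed by label, are i.i.d.\ with a law $F_j$. Here $F_J=F$ and
\[
\diff F_{j-1}=\frac{w_j}{q_j}\,\diff F_j,\qquad q_j=\int w_j\,\diff F_j,
\]
where $w_j(\mu)$ is the probability that a new score of an arm with mean $\mu$ exceeds $\vartheta_j$. The variable $q_j$ is distributed as the $(2^{j-1}+1)$th smallest of $2^j$ independent uniforms. So the event $\mathcal E_j=\{|q_i-1/2|\leq\eta\text{ for all }j<i\leq J\}\in\mathcal G_j$ satisfies $\Prob(\mathcal E_j^c)\leq Ce^{-c2^j}$.

Let $H_j$ be the distribution function of the gap under $F_j$. Each $w_j$ is nondecreasing by (R2), and hence so is $\diff F_j/\diff F$. Consequently, for $x\leq x'$,
\begin{equation}\label{eq:mono}
H_{j-1}(x)\geq H_j(x),\qquad H_j(x)\geq\frac{H(x)}{H(x')}H_j(x').
\end{equation}

{\it Step 2: good arms multiply while they are rare.} Suppose that $H_i(3x_i)<1/8$ and $|q_i-1/2|\leq\eta$. By (R1), an arm drawn from $F_i$ has average at least $\ms-2x_i$ with probability at most $1/8+\eta<q_i$. The average in $\vartheta_i$ is therefore below $\ms-2x_i$. By (R1) again, $w_i\geq1-\eta$ at all gaps up to $x_i$. Thus
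\begin{equation}\label{eq:grow}
H_{i-1}(x)\geq rH_i(x),\qquad x\leq x_i .
\end{equation}
Fix $j\geq1$. Let $i$ be the smallest index in $[j,J]$ with $H_i(3x_i)\geq1/8$, or $i=J$ if there is none. In either case $H_i(3x_i)\geq\min\{1/8,H(3y/2)\}>0$. With $d=i-j$ we have $x_j/x_i\geq2^{-d/2}/(1+d)$. On $\mathcal E_j$, apply \eqref{eq:mono} at index $i$ and \eqref{eq:grow} in rounds $i-1,\ldots,j+1$ to get
\[
H_j(x_j)\geq r^{d-1}H_i(x_j)\geq c\,(r2^{-\beta'/2})^d(1+d)^{-\beta'}\geq c'>0 .
\]
Hence the event $\mathcal A_j=\{\ms-\mu^{(j)}\leq x_j\}$ satisfies $\Prob(\mathcal A_j^c)\leq\Prob(\mathcal E_j^c)+(1-c')^{2^j}\leq Ce^{-c2^j}$.

{\it Step 3: summation.} If $j$ is the smallest index for which $\mathcal A_j$ occurs, the regret is at most $x_j+\mu^{(j)}-\mu^{(0)}$, and for $j\geq2$ the event $\mathcal A_{j-1}$ fails. If no $\mathcal A_j$ occurs, the regret is at most $D$ plus the smaller gap of the first two arms. The square of that gap has expectation at most $(\E\Delta_1)^2$. By Lemma \ref{lem:halving} and the Cauchy--Schwarz inequality,
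\[
\E(\ms-\mu^{(0)})\leq C\sum_{j=1}^Jv_je^{-c2^j}+Ce^{-c2^J}.
\]
The last term is absorbed in the sum because $v_J\geq1/2$, and the sum is at most $Ch^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

{\it Step 1: accuracy of the pilot.} Let $\mu^\circ$ be the mean of the pilot winner. Let $\Omega_n$ be the event on which
\begin{equation}\label{eq:pilot}
\widehat\mu\leq\mu^\circ,\qquad\sup_b|\widehat d_b-d_b|\leq k_nn^{-1/8},
\end{equation}
and on which, in addition, $\widehat\mu\geq U(\sqrt n)$ under Condition \ref{cond:tail}(a), and $\widehat\mu\in\mathcal I_n$ under Condition \ref{cond:tail}(b). This event depends only on the pilot stage. We show that it holds w.o.p.

By (R1), $\mu^\circ-2\sqrt{\Lambda/n}\leq\widehat\mu\leq\mu^\circ$ w.o.p. Next, $\tau_b=\sum_{t=0}^{k_n-1}\ind(\tau_b>t)$, and each event $\{\tau_b>t\}$ is an upper orthant for $(S_1,\ldots,S_{k_n})$. Upper orthants pick out at most $(q+1)^{k_n}$ subsets of $q=\lceil\sqrt n\rceil$ points. By the Vapnik--Chervonenkis inequality \cite[Theorem 12.5]{dgl}, the probability that the empirical and true probabilities of some orthant differ by more than $n^{-1/8}$ is at most $8(q+1)^{k_n}\exp(-qn^{-1/4}/32)$. This is negligible, which proves \eqref{eq:pilot}.

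Let $n_0\in(n/(2\Lambda),n/\Lambda]$ be the number of arms in the pilot halving. Under Condition \ref{cond:tail}(a), their best mean is at least $U(n^{9/10})$ w.o.p. Lemma \ref{lem:sparse} then gives $\mu^\circ\geq U(n^{9/10})-n^{-3/10}$ w.o.p. Since $U(n^{9/10})\geq U(A\sqrt n)\geq U(\sqrt n)+n^{-1/4}$, we obtain $\widehat\mu\geq U(\sqrt n)$ w.o.p.

Under Condition \ref{cond:tail}(b), the ratio $H(x)/x^2$ lies between fixed powers of $\log n$ for $n^{-1/2}\leq x\leq\Lambda^{-1/8}$. So w.o.p.\ the best pilot arm has gap at most $x_*=(\Lambda^{1/2}/n_0)^{1/2}$. Take $y=\log n$ and $j_0=\lceil\log_2\Lambda\rceil$, and put
\[
x_j=\big(2^j/(n_0\Lambda^{1/4})\big)^{1/2},\qquad j_0<j\leq\log_2n_0 .
\]
Then $n_0H(x_j)\leq2^{j-3}$, so w.o.p.\ at most $2^{j-2}$ pilot arms have gap at most $x_j$, for all these $j$. Also $x_*/x_j\leq\Lambda^{-1/8}$ and $yv_j/x_j\leq C(\log n)^3\Lambda^{-3/8}$. Thus \eqref{eq:few} holds w.o.p. Lemma \ref{lem:halving} gives, w.o.p.,
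\[
\ms-\widehat\mu\leq x_*+4yv_{j_0}+2\sqrt{\Lambda/n}\leq\Lambda/\sqrt n .
\]

{\it Step 2: the pilot selects the right branch.} Work on $\Omega_n$, where the $o(1)$ terms below can be taken deterministic. Since $d_b\geq1$, \eqref{eq:pilot} gives $\widehat d_b/d_b\to1$ uniformly in $b$.

Under Condition \ref{cond:tail}(a), (R2) and \eqref{eq:extend} give $\widehat\kappa\geq\kappa-o(1)>1/\ell$. The chosen boundary therefore has horizon $k_n$ and satisfies
\begin{equation}\label{eq:yield}
n\,s_b(\widehat\mu)/d_b\geq(1-o(1))N_n .
\end{equation}
Under Conditions \ref{cond:tail}(b) and \ref{cond:tail}(c), $\widehat\mu\leq\ms$ and Lemma \ref{lem:stop} give $\widehat\kappa\leq CW_{k_n}^{-1/2}$. In case (b) this is below $1/\ell$. The boundary \eqref{eq:root}, truncated to horizon $k_n$, shows by Lemma \ref{lem:root} that $\widehat\kappa\geq c/(\ell W_n)>1/\Lambda$. So the policy uses \eqref{eq:root}, and \eqref{eq:yield} follows from Lemma \ref{lem:root} and \eqref{eq:Ncrit}.

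In case (c), $W_{k_n}\geq k_nH(k_n^{-1/2})\geq n^c$, so $\widehat\kappa<1/\Lambda$ and Lemma \ref{lem:dense} applies. Off $\Omega_n$ the conditional expected regret is at most $\E\Delta_1+17$, because the last halving always includes a new arm. This proves the parametric rate.

{\it Step 3: screening.} Assume Condition \ref{cond:tail}(a) or \ref{cond:tail}(b). Condition on the pilot stage, including the means of its arms, and suppose that $\Omega_n$ holds. Let $m\leq n/\Lambda^3$ be the horizon of the chosen boundary, and put
\[
N=\lfloor(1-1/\ell)(n-4h_n)/d_b\rfloor .
\]
The screening durations of the next $N$ arms are i.i.d., bounded by $m$, with mean $d_b$. By Chernoff's bound their sum exceeds $n-4h_n$ with probability at most $\exp\{-cn/(m\ell^2)\}$, which is negligible. Otherwise all $N$ screenings are completed.

If $u<\mu^\circ$ then $B_n>u$, since the pilot winner enters the final comparison. If $u\geq\mu^\circ$ then $u\geq\widehat\mu$. By (R2), each of the $N$ arms then has, independently, probability at least $s_b(\widehat\mu)\Fb(u)$ of having both a mean above $u$ and $\tau_b=m$. By \eqref{eq:yield}, $Ns_b(\widehat\mu)\geq(1-\eta_n)N_n$ with $\eta_n\to0$. Finally, the first new arm added to the last halving is independent of all that came before, on $\Omega_n$ and off it, and this supplies the factor $F(u)$. We obtain \eqref{eq:upper}, with a negligible term in place of $n^{-2}$.

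{\it Step 4: final comparison under Condition \ref{cond:tail}(a).} Let $u\uparrow U(n^{1-\eta})$ in the bound of Step 3. This gives $B_n\geq U(n^{1-\eta})$ w.o.p. On $\Omega_n$ at most $2(n/k_n+2)\leq n/\Lambda$ arms enter the final comparison, all among the first $n$. Lemma \ref{lem:sparse} gives $\E D_n=O(n^{2\eta-1/2})$ for every small $\eta$; the complement of $\Omega_n$ contributes at most $17\Prob(\Omega_n^c)$.

{\it Step 5: final comparison under Condition \ref{cond:tail}(b).} Again we may work on $\Omega_n$. The number of inputs is $2^J\leq2(n/m_n+2)\leq5\Lambda^3$. For all $j$ with $2^j\leq5\Lambda^3$ we have $j\leq C\ell^2$, and hence
\begin{equation}\label{eq:vj}
v_j\leq C\ell^{5/2}\sqrt{2^j/n}\leq\Lambda^2/\sqrt n .
\end{equation}
Since $s_b(\ms)\geq s_b(\widehat\mu)\to1$, Lemma \ref{lem:stop} gives $d_b\geq c_1W_n$ for some $c_1>0$. By Chernoff's bound, w.o.p.\ at most $N'=\lceil2n/(c_1W_n)\rceil$ arms are opened during screening. All inputs other than the pilot winner then lie among the $2N'$ arms that follow the pilot.

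Take $y=\ell^2$ and $j_0=\lceil\frac12\log_2\log n\rceil$. For $j\geq j_0$ with $2^j\leq5\Lambda^3$ put $x_j=(c_22^j\log n/n)^{1/2}$. Here $\log(1/x_j)\asymp\log n$, so we can choose $c_2>0$ such that $2N'H(x_j)\leq2^{j-4}$. By Chernoff's bound, with probability at least $1-C\exp(-c\sqrt{\log n})$, at most $2^{j-3}+1\leq2^{j-2}$ inputs have gap at most $x_j$, for every such $j$.

Moreover, $N_n\Fb(\ms-x_{j_0}/2)\geq c\sqrt{\log n}/\ell$. By Step 3, $\ms-B_n\leq x_{j_0}/2$ except with probability at most $C\exp(-c\sqrt{\log n}/\ell)$. By \eqref{eq:vj}, $yv_j\leq x_j/2$. So \eqref{eq:few} holds outside these exceptional events, and Lemma \ref{lem:halving} gives
\[
\E D_n\leq12v_{j_0}+C\frac{\Lambda^2}{\sqrt n}\Big(\ell e^{-\ell^4/8}+e^{-c\sqrt{\log n}/\ell}\Big)+17\Prob(\Omega_n^c).
\]
The first term is at most $C\ell^{5/2}(\log n)^{1/4}n^{-1/2}$ and the others are $o(n^{-1/2})$. Hence $\E D_n=o(\varepsilon_n)$. \qed

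\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:law}]
In the first case $N_n\Fb(U(n)+a(n)x)\to-\kappa\log G_\gamma(x)$. Also $a(n)=n^{\gamma+o(1)}$, so $D_n/a(n)\to0$ in probability. In the second case,
\[
W_n\sim\frac{2C}{1+\rho}\Big(\frac{\log n}{2}\Big)^{1+\rho},\qquad\Fb(\ms-x\sigma\varepsilon_n)\sim Cx^2\sigma^2\varepsilon_n^2\Big(\frac{\log n}{2}\Big)^\rho .
\]
By \eqref{eq:Ncrit}, $N_n\Fb(\ms-x\sigma\varepsilon_n)\to(1+\rho)x^2/2$, and $D_n/\varepsilon_n\to0$ in probability. In both cases \eqref{eq:lower} bounds the lower limit for every policy. For $\widehat M_n=B_n-D_n$, \eqref{eq:upper} and the continuity of the limit give the matching upper limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regret}]
The case $\beta<2$ is contained in Theorems \ref{thm:lower} and \ref{thm:upper}. Otherwise choose $\delta_n\to0$ with $N_ng(\delta_n)\to1$, and let $Q_n=\int_0^1e^{-N_nH(x)}\diff x$. We have $N_nH(\delta_n)\leq C$, and Potter's bounds give $N_nH(y\delta_n)\geq cy^{\beta/2}$ for $1\leq y\leq1/\delta_n$. Hence $Q_n\asymp\delta_n$ and
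\begin{equation}\label{eq:ui}
\lim_{Y\to\infty}\limsup_{n\to\infty}\frac1{\delta_n}\int_{Y\delta_n}^1e^{-N_nH(x)/2}\,\diff x=0 .
\end{equation}
For almost every $x$, $\Fb(\ms-x)=H(x)$. Integrate \eqref{eq:lower} over $u\in[\ms-Y\delta_n,\ms]$ for a sequence of nearly optimal policies. With \eqref{eq:ui} this gives $R_n^\star\geq(1-o(1))Q_n$. Integrating \eqref{eq:upper} and using \eqref{eq:ui} again,
\[
\E(\ms-B_n)\leq\int_0^1e^{-(1-\eta_n)N_nH(x)}\,\diff x+(e^{-cN_n}+n^{-2})\,\E\Delta_1=(1+o(1))Q_n .
\]
For $\beta>2$ we have $\delta_n=n^{-1/\beta+o(1)}$, and under Condition \ref{cond:tail}(b) we have $\delta_n\asymp\varepsilon_n$. In both cases $\E D_n=o(\delta_n)$, so $\widehat R_n\leq(1+o(1))Q_n$.

If $H(x)\sim Cx^\beta$, then $Q_n\sim\Gamma(1+1/\beta)(CN_n)^{-1/\beta}$. For $\beta=2$ we also have $W_n\sim C\log n$. Proposition \ref{prop:kappa} now gives the two formulas.
\end{proof}

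\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Replace each reward $X\in[0,1]$ by an independent coin with success probability $(1+2X)/4$, and run the policy of Section \ref{sec:policy}. The new rewards are Bernoulli with means in $[1/4,3/4]$, and all gaps are halved. The bounds (R1)--(R4) are uniform on this interval. For $\beta>2$, the constants in Condition \ref{cond:tail}(a), including the point from which it holds, can be chosen in terms of $\beta,c_-,c_+,x_0$.

The estimates in the proof of Theorem \ref{thm:upper} then depend on $F$ only through these four constants, except where $N_n$ is identified in \eqref{eq:yield}. At that point, use \eqref{eq:crude} for $\beta>2$ and Lemma \ref{lem:root} for $\beta=2$. This gives \eqref{eq:upper} uniformly over $\mathcal S_\beta$, with $N_n$ replaced by $cn$ and by $cn/(\ell\log n)$, respectively. Integrating it and adding the bound on $\E D_n$ gives the rate for $\beta\geq2$. For $\beta<2$ the parametric rate applies directly. The lower bounds follow from Theorem \ref{thm:lower} and Proposition \ref{prop:kappa}.
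\end{proof}

\end{document}
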